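\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbr}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\BX}{{\bf X}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bs}{{\bf s}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}

\title{A short way down Gaussian peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At what rate does it become unlikely that a continuous Gaussian field exceeds
a high level on one compact set while staying under a fraction of that level
on another? Adler and Samorodnitsky answered this question with a formula
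involving pairs of probability measures, using the Gaussian large deviation
principle, Lagrange duality and infinite-dimensional linear programming. We
prove their result with none of these tools. The reciprocal of the rate
constant is the squared distance from the origin to a convex union of rays,
and their formula is the one for the distance from a point to a ray. The same
picture shows that their necessary condition for the optimality of a measure
is also sufficient.

\medskip\noindent
{\it AMS subject classifications.} Primary 60G15, 60F10; secondary 60G60, 60G70.

\noindent
{\it Keywords.} Gaussian field, excursion set, large deviations, minimal
energy, projection theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\BX=(X(\bt),\,\bt\in T)$ be a centered Gaussian field with continuous
sample paths on a compact set $T\subset\bbr^d$. When $u$ is large, what does
the excursion set $\{\bt\in T:X(\bt)>u\}$ look like? General background on
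this question can be found in \cite{AT}. Adler, Moldavskaya and Samorodnitsky
\cite{AMS} found the logarithmic asymptotics of the probability that this set
contains a path between two given points. Adler and Samorodnitsky \cite{AS}
went on to study its holes.

A typical hole consists of a sphere on which the field exceeds $u$ and a
center at which it is below $ru$, for a fixed $0<r\le1$. More generally, take
a family $\cC$ of pairs $(K_1,K_2)$ of nonempty compact subsets of $T$, and put
\begin{equation}\label{e:psi}
\Psi_\cC(u;r)=P\bigl(\text{for some $(K_1,K_2)\in\cC$, $\BX>u$ on $K_1$ and
$\BX<ru$ on $K_2$}\bigr).
\end{equation}
This is the probability that $\BX$ falls in an open subset of $C(T)$, so it is
well defined.

The main result of \cite{AS} has two parts. Theorem 2.1 there bounds
$u^{-2}\log\Psi_\cC(u;r)$ in terms of a minimum norm problem, and Theorem 2.3
evaluates that problem in terms of probability measures on $K_1$ and $K_2$.
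(Our numbering refers to the arXiv version.) The first part is deduced from the
large deviation principle for Gaussian measures on a Banach space \cite{DS}.
Most of the work goes into the second. Lagrange duality \cite{Lu} is applied at
a perturbed value of $r$, the perturbation is removed by weak compactness, and
a two-variable problem is solved with multipliers. The infeasible case needs a
separate argument, based on subconsistency of linear programs \cite{An}.

Our purpose is to prove both parts from scratch, under the same hypotheses. The
proof rests on one observation. If $\BX>u$ on $K_1$ and $\BX<ru$ on $K_2$, then
\begin{equation}\label{e:Z}
Z=(1+r\lambda)\int_{K_1}X\,d\mu_1-\lambda\int_{K_2}X\,d\mu_2
\end{equation}
exceeds $u$ for all $\lambda\ge0$ and all probability measures $\mu_1,\mu_2$.
The normal variables \eqref{e:Z} form a convex set. Projecting the origin on
its closure solves the minimum norm problem, and decides at the same time
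whether that problem is feasible. Minimizing the variance of $Z$ over $\lambda$
gives the dual formula, and the tail of $Z$ gives the upper bound on the
probability. Apart from elementary properties of jointly normal variables, the
only theorem we need is the projection theorem in Hilbert space.

Several of the ingredients are old. Solving a minimum norm problem by finding a
nearest point is classical in optimization; see \cite[Chapter 5]{Lu},
\cite[Chapter 23]{LH} and \cite{BB}. The closest probabilistic argument that we
know is that of Hashorva and Novikov \cite[Section 3.1]{HN}. They treat one set
$K_1$, with no $K_2$ and no family $\cC$, and obtain the rate of \cite{AMS} by
regressing the field on its average against a measure of minimal energy. Our
lower bound is a regression of the same kind. Lemma \ref{l:osc} is a standard
estimate, proved here by a variant of the argument of Fernique \cite{Fe}. What
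we add is the set of variables \eqref{e:Z}, which reduces the two-sided problem
to a single projection.

The complete proof is in Section \ref{sec:ld}. The other two sections are
applications. In Section \ref{sec:opt} we characterize the optimal measures,
and so answer a question raised in \cite{AS}. In Section \ref{sec:iso} we
recover the rate for spherical holes in isotropic fields.

\section{The large deviations result and its dual form}\label{sec:ld}

Let $R_\BX$ be the covariance function of $\BX$, and let $\cL$ be the closed
linear span of the variables $X(\bt)$ in $L^2(P)$, with inner product
$(\cdot,\cdot)$ and norm $\|\cdot\|$. Centered normal variables that tend to
zero a.s.\ do so in $L^2$, so $\bt\mapsto X(\bt)$ is continuous in $\cL$. In
particular, for $H\in\cL$ the function
$$
w_H(\bt)=E\bigl(X(\bt)H\bigr),\quad \bt\in T,
$$
is continuous. For a finite measure $\mu$ on $T$ write $X(\mu)=\int X\,d\mu$.
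Riemann sums converge to this integral both pathwise and in $\cL$. Hence
$X(\mu)\in\cL$ and $(H,X(\mu))=\int w_H\,d\mu$. We write $M_1^+(K)$ for the set
of probability measures on $K$.

Call $H\in\cL$ \emph{feasible} for the pair $(K_1,K_2)$ at level $r$ if
$w_H\ge1$ on $K_1$ and $w_H\le r$ on $K_2$. With $\inf\emptyset=\infty$, set
\begin{equation}\label{e:primal}
D_{K_1,K_2}(r)=\inf\bigl\{\|H\|^2: H\text{ is feasible}\bigr\},\qquad
D_\cC(r)=\inf_{(K_1,K_2)\in\cC}D_{K_1,K_2}(r).
\end{equation}
Both are nonincreasing in $r$. Here is the first part of the result of
\cite{AS}.

\begin{theorem}\label{t:ld}
Suppose that $\cC$ is compact in the product Hausdorff distance, and let
$0<r\le1$. Then
$$
-\frac12\lim_{\tau\uparrow r}D_\cC(\tau)
\le\liminf_{u\to\infty}\frac{\log\Psi_\cC(u;r)}{u^2}
\le\limsup_{u\to\infty}\frac{\log\Psi_\cC(u;r)}{u^2}
\le-\frac12D_\cC(r).
$$
\end{theorem}

The second part concerns a fixed pair. For $\mu_i\in M_1^+(K_i)$, $i=1,2$, let
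$$
a=\iint R_\BX\,d\mu_1\,d\mu_1,\qquad
b=\iint R_\BX\,d\mu_1\,d\mu_2,\qquad
c=\iint R_\BX\,d\mu_2\,d\mu_2,
$$
and
$$
A=ac-b^2,\qquad B=r^2a-2rb+c=\|rX(\mu_1)-X(\mu_2)\|^2 .
$$

\begin{theorem}\label{t:dual}
{\rm (a)} If a feasible $H$ exists, then exactly one feasible $H$ satisfies
$\|H\|^2=D_{K_1,K_2}(r)$.

{\rm (b)} Whether or not a feasible $H$ exists,
\begin{equation}\label{e:dual}
D_{K_1,K_2}(r)=\left\{\min\left[\ \min_{\mu_1}a,\ \
\inf_{\mu_1,\mu_2:\ b\ge ra}\frac AB\ \right]\right\}^{-1}.
\end{equation}
Here $0^{-1}=\infty$, and pairs with $B=0$, for which the ratio is $0/0$, are
omitted.
\end{theorem}

The first minimum is attained because $a$ is weakly continuous on the compact
set $M_1^+(K_1)$. For attainment of the second, see Remark \ref{rk:min}. We
prove Theorem \ref{t:dual} first.

\begin{proof}[Proof of Theorem \ref{t:dual}]
Let $\Gamma\subset\cL$ be the set of all the variables \eqref{e:Z}.
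Equivalently, $\Gamma$ consists of the differences $X(\nu_1)-X(\nu_2)$, where
$\nu_i$ is a finite positive measure on $K_i$ and $\nu_1(K_1)-r\nu_2(K_2)=1$.
So $\Gamma$ is convex. Let $Z_*$ be the point of its closure nearest to the
origin, and $v=\|Z_*\|^2$. By the projection theorem,
\begin{equation}\label{e:proj}
v=\inf_{Z\in\Gamma}\|Z\|^2=\inf_{Z\in\Gamma}(Z_*,Z).
\end{equation}
For any $H\in\cL$, put $p=\min_{K_1}w_H$ and $q=\max_{K_2}w_H$. Minimizing first
over the measures in \eqref{e:Z} gives
\begin{equation}\label{e:key}
\inf_{Z\in\Gamma}(H,Z)=\inf_{\lambda\ge0}\bigl[p+\lambda(rp-q)\bigr]
=\begin{cases}p&\text{if }q\le rp,\\-\infty&\text{if }q>rp.\end{cases}
\end{equation}

If $H$ is feasible, then $p\ge1$ and $q\le r\le rp$, so \eqref{e:key} gives
$(H,Z_*)\ge1$. By the Cauchy--Schwarz inequality, $v>0$ and $\|H\|^2\ge1/v$,
with equality only for $H=Z_*/v$. Conversely, suppose that $v>0$ and take
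$H=Z_*/v$. By \eqref{e:proj} the left side of \eqref{e:key} equals $1$. Hence
$p=1$ and $q\le r$, so $H$ is feasible. This proves (a), and shows that in all
cases
\begin{equation}\label{e:dist}
D_{K_1,K_2}(r)=1/v .
\end{equation}

It remains to compute $v$. For fixed $\mu_1,\mu_2$, the variable \eqref{e:Z}
runs along the ray $X(\mu_1)+\lambda\bigl(rX(\mu_1)-X(\mu_2)\bigr)$,
$\lambda\ge0$, and $\|Z\|^2=a-2\lambda(b-ra)+\lambda^2B$. If $B=0$ the ray is a
single point. Therefore
\begin{equation}\label{e:ray}
\min_{\lambda\ge0}\|Z\|^2=
\begin{cases}
a-(b-ra)^2/B=A/B&\text{if $b\ge ra$ and $B>0$},\\
a&\text{otherwise}.
\end{cases}
\end{equation}
The first value is at most $a$, so taking the infimum over $\mu_1,\mu_2$ turns
\eqref{e:dist} into \eqref{e:dual}.
\end{proof}

To pass from one pair to a compact family we need to control the oscillation
$$
\Omega_\delta(f)=\sup\bigl\{|f(\bs)-f(\bt)|:\ \bs,\bt\in T,\
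|\bs-\bt|\le\delta\bigr\},
$$
which is a seminorm on $C(T)$.

\begin{lemma}\label{l:osc}
$\displaystyle\lim_{\delta\downarrow0}\ \limsup_{u\to\infty}\
u^{-2}\log P\bigl(\Omega_\delta(\BX)>u\bigr)=-\infty$.
\end{lemma}

\begin{proof}
By uniform continuity of the paths, $\theta=P(\Omega_\delta(\BX)>1)$ tends to
$0$ with $\delta$; assume that $\theta\le1/4$. Let $\bar\BX$ be the mean of
independent copies $\BX_1,\dots,\BX_n$ of $\BX$. It has the law of
$n^{-1/2}\BX$ and is independent of the residuals $\BX_i-\bar\BX$, each of
which has the law of $(1-1/n)^{1/2}\BX$. By Markov's inequality, with
probability at least $1-2\theta\ge1/2$, at least $n/2$ of the residuals have
$\Omega_\delta\le1$. If in addition $\Omega_\delta(\bar\BX)>2$, then
$\Omega_\delta(\BX_i)>1$ for at least $n/2$ indices $i$. Thus
$$
\tfrac12P\bigl(\Omega_\delta(\BX)>2\sqrt n\bigr)\le2^n\theta^{n/2}.
$$
Taking $n=\lfloor u^2/4\rfloor$, we see that the upper limit in the lemma is at
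most $\frac18\log(4\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ld}]
For the lower bound, let $H$ be feasible for some $(K_1,K_2)\in\cC$ at a level
$0<\tau<r$, and put $N=H/\|H\|^2$. The continuous field
$Y(\bt)=X(\bt)-Nw_H(\bt)$ is uncorrelated with $N$, and so independent of it.
Choose $m$ with $P(\sup_T|Y|<m)\ge1/2$. If $\sup_T|Y|<m$ and $u+m<N<u+m+1$,
then
$$
\BX>u\ \text{ on }K_1,\qquad \BX<\tau(u+m+1)+m\ \text{ on }K_2 .
$$
The last bound is below $ru$ for large $u$. Since $N$ is centered normal with
variance $1/\|H\|^2$,
$$
\Psi_\cC(u;r)\ge\tfrac12P(u+m<N<u+m+1)=\exp\bigl\{-\|H\|^2u^2/2+O(u)\bigr\}.
$$
Optimizing over $H$, the pair and $\tau$ gives the lower bound.

For the upper bound, fix $0<\gamma<D_\cC(r)$ and $0<\vep<1$, and consider a
pair $(K_1,K_2)\in\cC$. By \eqref{e:dist}, some variable $Z$ of the form
\eqref{e:Z} has $\|Z\|^2<1/\gamma$. With its value of $\lambda$, put
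$L=1+r\lambda+\lambda$. By Lemma \ref{l:osc} there is $\delta>0$ such that
$P(L\,\Omega_\delta(\BX)>\vep u)\le e^{-\gamma u^2/2}$ for large $u$.

Suppose that the event in \eqref{e:psi} is realized by a pair whose components
are within Hausdorff distance $\delta$ of $K_1$ and $K_2$. Then
$\BX>u-\Omega_\delta(\BX)$ on $K_1$ and $\BX<ru+\Omega_\delta(\BX)$ on $K_2$,
and so $Z>u-L\,\Omega_\delta(\BX)$. For large $u$ this has probability at most
$$
P\bigl(Z>(1-\vep)u\bigr)+P\bigl(L\,\Omega_\delta(\BX)>\vep u\bigr)
\le2e^{-\gamma(1-\vep)^2u^2/2}.
$$
Finitely many of these neighborhoods cover $\cC$, so the upper limit in the
theorem is at most $-\gamma(1-\vep)^2/2$. Now let $\vep\downarrow0$ and
$\gamma\uparrow D_\cC(r)$.
\end{proof}

\begin{remark}
If $\cC$ consists of one pair, the lemma is not needed. The event in
\eqref{e:psi} then forces $Z>u$ for every $Z\in\Gamma$. With $G$ standard
normal, \eqref{e:dist} gives
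$\Psi_\cC(u;r)\le P\bigl(G>u\,D_{K_1,K_2}(r)^{1/2}\bigr)$ for every $u>0$.
\end{remark}

\begin{remark}\label{rk:min}
In \cite{AS} the infimum in \eqref{e:dual} is written as a minimum, and the
ratio $0/0$ is understood as a limit (see the discussion before Theorem 3.2
there). That form follows from ours. The set of pairs with $b\ge ra$ is weakly
compact, and $A/B$ is continuous on the part of it where $B>0$. At a pair with
$B=0$, define the ratio as its lower limit from that part, or as $\infty$ if
the pair cannot be so approached. The resulting function is lower
semicontinuous and has the same infimum, which is therefore attained. Some such
convention is necessary, as the next example shows.
\end{remark}

\begin{example}
Let $K_1=\{-1\}$, $K_2=[0,1]$ and $T=K_1\cup K_2$. With $Y_1,Y_2$ independent
standard normal, put $X(-1)=Y_1$ and $X(s)=(r+s-s^2)Y_1-sY_2$ for $s\in K_2$.
If $m_1,m_2$ are the first two moments of $\mu_2$, then
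$$
Z=(1-\lambda m_1+\lambda m_2)Y_1+\lambda m_1Y_2 .
$$
The coefficients add up to $1+\lambda m_2$, and $Z=Y_1$ if $\lambda m_2=0$. So
$\|Z\|^2>1/2$ throughout $\Gamma$. Taking $\mu_2=\delta_s$, $\lambda=1/(2s)$
and $s\downarrow0$ shows that $v=1/2$. As $a=1$, the infimum in \eqref{e:dual}
is $1/2$, and no pair with $B>0$ attains it.
\end{example}

\section{Optimal measures}\label{sec:opt}

Because $\Gamma$ is convex, one criterion covers both of the minimization
problems in \eqref{e:dual}.

\begin{theorem}\label{t:opt}
A variable $Z\in\Gamma$ satisfies $\|Z\|^2=1/D_{K_1,K_2}(r)$ if and only if
\begin{equation}\label{e:crit}
w_Z\ge\|Z\|^2\ \text{ on }K_1,\qquad w_Z\le r\|Z\|^2\ \text{ on }K_2 .
\end{equation}
\end{theorem}

\begin{proof}
Under \eqref{e:crit} we have $(Z,Z')\ge\|Z\|^2$, and hence $\|Z'\|\ge\|Z\|$,
for all $Z'\in\Gamma$. Thus $\|Z\|^2=v$. Conversely, if $\|Z\|^2=v$, then
$Z=Z_*$. For $v=0$, \eqref{e:crit} is trivial. For $v>0$ it says that $Z_*/v$
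is feasible, which was proved above.
\end{proof}

Suppose now that $K_2=\{\bs\}$, so that $c=R_\BX(\bs,\bs)$. Then $A$ and $B$
are the double integrals, with respect to $\mu_1$, of the kernels
\begin{align*}
R^{(1)}(\bt_1,\bt_2)&=cR_\BX(\bt_1,\bt_2)-R_\BX(\bt_1,\bs)R_\BX(\bt_2,\bs),\\
R^{(2)}(\bt_1,\bt_2)&=r^2R_\BX(\bt_1,\bt_2)-rR_\BX(\bt_1,\bs)
-rR_\BX(\bt_2,\bs)+c .
\end{align*}
Theorem 3.2 of \cite{AS} says that if $\mu_1$ is optimal in the second problem
in \eqref{e:dual}, and $b>ra$, then
\begin{equation}\label{e:nec}
B\int R^{(1)}(\bt_1,\bt)\,\mu_1(d\bt_1)\ge
A\int R^{(2)}(\bt_1,\bt)\,\mu_1(d\bt_1)\quad\text{for all }\bt\in K_1 .
\end{equation}
The ratio $A/B$ need not be convex in $\mu_1$, and it was left open there when
this condition is sufficient. For these kernels it always is.

\begin{corollary}
If $b>ra$ and \eqref{e:nec} holds, then $\mu_1$ is optimal in the second
problem in \eqref{e:dual}, and $1/D_{K_1,K_2}(r)=A/B$.
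\end{corollary}

\begin{proof}
Since $b>ra$, we have $B>0$. The minimum in \eqref{e:ray} is attained at
$\lambda=(b-ra)/B$, where $1+r\lambda=(c-rb)/B>0$. The corresponding variable
$$
Z=\frac{(c-rb)X(\mu_1)-(b-ra)X(\bs)}{B}
$$
has $\|Z\|^2=A/B$ and $w_Z(\bs)=rA/B$. The identities
$$
cB-r^2A=(c-rb)^2,\qquad bB-rA=(c-rb)(b-ra)
$$
show that the left side of \eqref{e:nec} minus its right side equals
$(c-rb)\bigl(Bw_Z(\bt)-A\bigr)$. So \eqref{e:crit} holds, and $A/B=v$ by
Theorem \ref{t:opt}. By \eqref{e:dual}, no admissible measure gives a ratio
smaller than $v$.
\end{proof}

\section{Isotropic random fields}\label{sec:iso}

Finally, let $R_\BX(\bs,\bt)=R(|\bs-\bt|)$ with $R(0)>0$. Take for $\cC$ the
compact family of pairs (boundary sphere, center) of closed balls contained in
$T$, radius zero included, and let $\rho_0$ be the largest radius. With
$\sigma$ the uniform probability measure on the unit sphere, put
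$$
a_\rho=\iint R\bigl(\rho|\bt_1-\bt_2|\bigr)\,\sigma(d\bt_1)\sigma(d\bt_2),
\qquad
W_\rho(r)=a_\rho-\frac{\bigl[(R(\rho)-ra_\rho)_+\bigr]^2}
{R(0)-2rR(\rho)+r^2a_\rho}.
$$
In this case only one ray of $\Gamma$ matters, and we obtain the rate in
\cite[Theorem 4.1]{AS}.

\begin{theorem}
For $0<r<1$,
$$
\lim_{u\to\infty}\frac{\log\Psi_\cC(u;r)}{u^2}
=-\frac12\Bigl(\max_{0\le\rho\le\rho_0}W_\rho(r)\Bigr)^{-1}.
$$
\end{theorem}

\begin{proof}
Fix a ball of radius $\rho$, and let $\mu$ be uniform on its boundary $K_1$. By
symmetry, $w_{X(\mu)}=a_\rho$ on $K_1$. Hence every $\mu_1\in M_1^+(K_1)$
satisfies $a-a_\rho=\|X(\mu_1)-X(\mu)\|^2\ge0$, while $b=R(\rho)$ and $c=R(0)$
do not depend on $\mu_1$. For each $\lambda$, therefore, the choice $\mu_1=\mu$
minimizes
$$
\|Z\|^2=(1+r\lambda)^2a-2\lambda(1+r\lambda)b+\lambda^2c,
$$
and \eqref{e:ray} gives $v=W_\rho(r)$. The denominator in $W_\rho(r)$ is
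$B=\|rX(\mu)-X(\mu_2)\|^2\ge(1-r)^2R(0)$, so $W$ is continuous on
$[0,\rho_0]\times(0,1)$. It follows that $1/D_\cC(r)=\max_\rho W_\rho(r)$ is
continuous in $r$, and the two bounds in Theorem \ref{t:ld} agree.
\end{proof}

Theorems \ref{t:ld} and \ref{t:dual} include the endpoint $r=1$, but this last
limit can fail there. If $R\equiv1$, the field is constant in space and
$\Psi_\cC(u;1)=0$, although $D_\cC(1)=1$.

\end{document}
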